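\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Vc}{\mathcal V}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ondisc}{ondisc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}

\title{Online Discrepancy of Sparse Random Vectors:\\ The Optimal Order at Every Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

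\begin{document}
\maketitle

\begin{abstract}
We consider online vector balancing when each arrival has its support on $s$ uniformly random coordinates out of $n$, with entries that are all one or are independent random signs.
For fixed $s\ge3$ and horizons $n\le T\le e^{cn}$, Wengiel showed that the optimal prefix discrepancy grows with $U=\log T/\log n$ with an exponent between $\alpha_s=(2^{s-1}-1)/(2^s-1)$ and $1/2$, and conjectured that $1/2$ is correct.

\smallskip
We disprove this conjecture and determine the order for every fixed $s\ge2$ and every $T\ge n$. It is
\[
\log\log n+\min_{1\le r\le s}n^{(s-r)/(2^r-1)}U^{\alpha_r},
\]
and one deterministic algorithm attains it at all horizons.
In particular, the exponent up to exponential horizons is $\alpha_s$.
We also find the optimal order against an adaptive adversary, and the optimal terminal discrepancy at all small failure probabilities.
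For dense Rademacher inputs and $n\le T\le e^{cn}$, we show that the order is $\sqrt{n+\log T\log\log n}$, so that the bound $O(\sqrt n)$ fails before exponential horizons.

\smallskip
Against the adversary, we run a greedy rule on bundles of frequently raised coordinates.
For random inputs, we turn this rule into a convex potential and take its infimal convolution with a second potential that supplies drift.
\end{abstract}

\tableofcontents

\section{Introduction}

An online balancing algorithm receives vectors $V_1,V_2,\ldots\in\R^n$ and has to fix a sign $x_t\in\{\pm1\}$ for $V_t$ before it sees $V_{t+1}$.
Its \emph{state} and its \emph{prefix discrepancy} are
\[
S_t=\sum_{u\le t}x_uV_u,\qquad D_T=\max_{t\le T}\norm{S_t}_\infty,
\]
and $\norm{S_T}_\infty$ is its \emph{terminal discrepancy}.
The problem goes back to Spencer \cite{Spe77} and B\'ar\'any \cite{Bar79}.
Its answer depends on who chooses the arrivals: an \emph{adaptive} adversary who sees the signs, an \emph{oblivious} one who does not, or chance.

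\paragraph{Random inputs.}
Bansal and Spencer \cite{BS20} obtained terminal discrepancy $O(\sqrt n)$ for vectors with independent Rademacher entries.
For random binary vectors with $s$ ones, where $2\le s\le n/2$, Altschuler and Tikhomirov \cite{AT25,AT26b} found the order $\sqrt s+\log\log n$ at $T=\Theta(n)$, and they asked what happens at longer horizons.
Wengiel \cite{Wen26} observed that a long stream imitates an adaptive adversary for about $U=\log T/\log n$ consecutive steps.
For fixed $s$ and $n\le T\le e^{cn}$, that paper bounds the optimal prefix discrepancy from below by $\log\log n+U^{\alpha_s}$, up to a constant, where
\[
\alpha_s=\frac{2^{s-1}-1}{2^s-1};\qquad \alpha_1=0,\quad\alpha_2=\tfrac13,\quad\alpha_3=\tfrac37,\quad\alpha_4=\tfrac7{15}.
\]
It gives a matching upper bound for $s=2$, and the upper bound $\log\log n+U^{1/2}$ for $s\ge3$.

\paragraph{Two gaps.}
The first gap concerns the exponent for $s\ge3$.
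The square-root law conjectured in \cite[Section~9]{Wen26} says that it is $1/2$.
The second concerns longer horizons.
As $T\to\infty$, the optimal discrepancy tends to a limit of order $n^{s-1}$, and for $s\ge3$ it was open when this order is reached \cite[Section~8.3]{Wen26}.

\paragraph{Our answers.}
We close both gaps.
The exponent is $\alpha_s$, so the conjecture fails for every $s\ge3$.
At longer horizons the exponent drops successively to $\alpha_{s-1},\ldots,\alpha_2$, and the limiting order is reached at $\log T\asymp n^{2s-1}\log n$.
Throughout, the horizon term has the order of the value of the adaptive game with $U$ rounds.

\subsection{Main results}

The arrivals are independent, and the support of each is a uniformly random $s$-subset of $[n]$.
On the support, the entries equal one in the \emph{binary model} and are independent uniform signs in the \emph{signed model}.
The law of an arrival is denoted by $\mu_s$ in either model, and by $\mu_s^\pm$ in the signed one.
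Let $\ondisc(\mu_s,T)$ be the infimum of $\E D_T$ over all online algorithms, which may be randomized and may know $T$.
For real $J\ge1$ put
\begin{equation}\label{eq:g}
g(J)=g_s(n,J)=\min_{1\le r\le s}n^{(s-r)/(2^r-1)}J^{\alpha_r}.
\end{equation}
For example, $g_2=\min\{J^{1/3},n\}$ and $g_3=\min\{J^{3/7},(nJ)^{1/3},n^2\}$.
In general, $g(J)=J^{\alpha_s}$ for $J\le n^{4-2^{2-s}}$, and $g(J)=n^{s-1}$ for $J\ge n^{2s-1}$.

\paragraph{Prefix discrepancy.}
Our main theorem has no upper limit on the horizon.

\begin{theorem}[Prefix discrepancy]\label{thm:prefix}
Fix $s\ge2$. There are constants $c_s,C_s>0$ such that the following holds in both models, for all $n\ge\max\{3,s\}$ and all integers $T\ge n$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Lower bound.} With probability $1-o(1)$, uniformly in $T$ and in the online algorithm,
\[
D_T\ge c_s\Big(\log\log n+g\Big(\frac{\log T}{\log n}\Big)\Big).
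\]
\item \emph{Upper bound.} There is a deterministic online algorithm, depending only on $n$ and $s$, such that for every $0<\delta<1$,
\[
\P\Big\{D_T>C_s\Big(\log\log n+g\Big(\frac{\log(T/\delta)}{\log n}\Big)\Big)\Big\}\le\delta.
\]
\end{enumerate}
\end{theorem}

Part (b) is the main contribution.
Part (a) is due to Wengiel for $T\le e^{cn}$, and for all $T$ if $s=2$; we obtain the remaining range from the same construction with different parameters.

\begin{corollary}[Expected prefix discrepancy]\label{cor:expected}
For fixed $s\ge2$, uniformly in $n\ge\max\{3,s\}$ and $T\ge n$,
\[
\ondisc(\mu_s,T)\asymp_s\log\log n+g\Big(\frac{\log T}{\log n}\Big).
\]
In particular, the order is $\log\log n+(\log T/\log n)^{\alpha_s}$ whenever $\log T\le n^3\log n$.
\end{corollary}

\paragraph{Adaptive adversaries.}
Let $\Vc$ be the set of vectors in $\{-1,0,1\}^n$ with at most $s$ nonzero entries.
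Let $\val_s(n,J)$ be the smallest bound on $D_J$ that a deterministic online algorithm can guarantee for all sequences in $\Vc$.

\begin{theorem}[The adaptive game]\label{thm:adaptive}
For fixed $s\ge2$, uniformly in $n\ge s$ and integers $J\ge1$, we have $\val_s(n,J)\asymp_sg(J)$.
\end{theorem}

Thus an adversary needs $\Omega_s(R^{1/\alpha_s})$ requests to force discrepancy $R$, however many coordinates it uses.
This answers the question on quadratic forcing in \cite[Section~9]{Wen26} in the negative.

\paragraph{Terminal discrepancy.}
Let $r_s(n,\delta)$ be the least $r$ for which some online algorithm satisfies $\P\{\norm{S_T}_\infty>r\}\le\delta$ at each time $T$.
The next statement answers the question on small failure probabilities in \cite[Section~9]{Wen26} in the affirmative.

\begin{corollary}[Terminal radius]\label{cor:terminal}
For fixed $s\ge2$, all large $n$ and all $0<\delta\le n^{-2}$,
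\[
r_s(n,\delta)\asymp_s\log\log n+g\Big(\frac{\log(1/\delta)}{\log n}\Big).
\]
\end{corollary}

\paragraph{Dense inputs.}
The same section of \cite{Wen26} leaves open whether Rademacher vectors admit prefix discrepancy $O(\sqrt n)$ up to $T=e^{cn}$.
They do not: this order holds precisely as long as $\log T\lesssim n/\log\log n$.

\begin{theorem}[Dense inputs]\label{thm:dense}
Fix $c>0$. Uniformly in $n\ge3$ and $n\le T\le e^{cn}$,
\[
\ondisc(\mu_n^\pm,T)\asymp_c\sqrt{n+\log T\cdot\log\log n}.
\]
\end{theorem}

Our results have two limitations.
We do not determine the order for sparsities that grow with $n$, apart from $s=n$.
Also, while the algorithm of Theorem~\ref{thm:adaptive} is explicit and fast, we make no claim about the running time of that in Theorem~\ref{thm:prefix}(b).

\subsection{Comparison with previous work}

Table~\ref{tab:comparison} lists the closest bounds.

\begin{table}[ht]
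\centering
\caption{Earlier bounds on the prefix discrepancy, with $U=\log T/\log n$.}\label{tab:comparison}
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
\textbf{Work}&\textbf{Input}&\textbf{Bound}\\
\midrule
\cite{AT26b}&Binary model, $T=\Theta(n)$&$\Theta(\sqrt s+\log\log n)$\\
\cite{Wen26}&Both models, fixed $s$, $n\le T\le e^{cn}$&$\Omega(\log\log n+U^{\alpha_s})$, tight for $s=2$; $O(\log\log n+U^{1/2})$\\
\cite{AAN98,BPSS26}&Edges $e_i-e_j$, adaptive&$\Theta(\min\{T^{1/3},n\})$\\
\cite{Lei26}&Edges $e_i-e_j$, oblivious&$O((\log T)^{1/3})$\\
\cite{KRR24,Ade26}&$s$-sparse, oblivious&$O(\sqrt{s\log T})$\\
\cite{AT26a,Hma26}&$s$-sparse, oblivious&$O(\sqrt s)$ if $s\gtrsim\log T(\log\log T)^2$\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Sparse random inputs.}
From \cite{Wen26} we take the mixed-radix forcing strategy, which builds on the safety sets of \cite{Bar79} and the additive bases of \cite{BFK17}.
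We also take its realization by random arrivals and the restart scheme that removes the dependence on $T$.
Our drift estimates are independent of the moment method used there.
They use the $\cosh$ potential of \cite{Spe77}, the split into a linear term and a curvature term from \cite{BS20}, and the priority for high coordinates from \cite{AT26b}.
The doubly exponential potential of Section~\ref{sec:small} plays the role of the layered induction of \cite{ABKU99}.

\paragraph{Online carpooling.}
For edges, Bansal, Prabhu, Singla and Sundaram \cite{BPSS26} proved that the greedy algorithm matches the cube-root lower bound of Ajtai et al.\ \cite{AAN98}.
Lei \cite{Lei26} adapted their spreadness argument to oblivious adversaries.
These arguments are specific to two nonzero entries.
With three, the greedy algorithm with ties broken towards $+1$ can be forced to the square-root order \cite[Appendix~B]{Wen26}.
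We know of no earlier upper bound with an exponent below $1/2$ for $s\ge3$, in dimensions large compared with the number of rounds.
Our counters for bundles extend the parity rule of \cite{Bar79}, which alternates the sign separately for each direction.

\paragraph{Oblivious and dense inputs.}
For $s=n$, the bound of Hmadi \cite{Hma26} gives $O(\sqrt n)$ up to $\log T\asymp n/\log^2n$, for all oblivious sequences.
Theorem~\ref{thm:dense} extends this range for random inputs, and shows that no online algorithm can extend it beyond $\log T\asymp n/\log\log n$.
The lower bound repeatedly halves a set of coordinates, in the spirit of the adaptive lower bound $\Omega(\sqrt{n\log n})$ of Spencer \cite{Spe94}.

\subsection{Organization}

Section~\ref{sec:overview} describes the ideas, and Section~\ref{sec:prelim} collects notation and tools.
Section~\ref{sec:lower} contains the lower bounds for fixed $s$.
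Sections~\ref{sec:adaptive} and~\ref{sec:random} contain the upper bounds for adaptive and random inputs.
Section~\ref{sec:dense} treats dense inputs, Section~\ref{sec:cor} proves the corollaries, and Section~\ref{sec:open} states open questions.

\section{Technical overview}\label{sec:overview}

\subsection{Adaptive inputs: ranks and bundles}

Take $s=3$, $J=\xi^7$ and $H=\xi^3$.
We choose signs greedily for a weighted sum of squares, which grows by $O(1)$ per step.
Each coordinate starts with weight $1/\xi$.
When it reaches absolute value $H$, we set this amount aside and restart the coordinate from zero with weight one.
When it reaches $H$ again, we take it out of the sum.
The first event destroys energy $\xi^5$ and the second $\xi^6$, so they happen to only $O(\xi^2)$ and $O(\xi)$ coordinates.

Because these sets are small, we can afford to treat their members jointly.
The part of an arrival on such coordinates, a \emph{bundle}, is handled as one new variable with its own counter.
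A counter exceeds the pull of the coordinates outside its bundle by at most one.
Hence large bundles, which are numerous, have small counters.
With our parameters, the bundles of each size contribute $O(H)$ to each coordinate.

\subsection{Random inputs: two potentials}

A rule that keeps the state below $R$ for $J$ adversarial steps yields a convex function $\Psi\approx\Lambda\norm\cdot_\infty$, with $\Lambda=J/R$, whose increase can be limited to one per arrival.
We write the state as $y+(S-y)$, charge $y$ to a second convex function, the \emph{buffer}, and minimize over $y$.
The result inherits the small increments of $\Psi$ and the negative drift of the buffer.
Moreover, at every state of high potential the gradient of the buffer has $\ell_1$-norm between $\Lambda/2$ and $\Lambda$.

It then suffices to prove one inequality for such gradients, with no reference to the history of the process.
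We show that each unit of potential costs a factor $n^{-\Omega(1)}$ in probability.
For small $R$, the buffer is a sum of doubly exponential functions.
For large $R$, many coordinates may have equal gradients, which makes near-cancellations likely.
There we let the buffer spread each update over coordinates with nearly equal gradients, so that likely cancellations cost little.

\subsection{Dense inputs: a harmonic sum}

Consider $n2^{-j}$ coordinates.
Nature can neutralize the algorithm on them for $t_j\le n$ steps at probability cost $e^{-O(jt_j)}$, and thereby raise the mean of half of them by order $\sqrt{t_j}$.
Maximizing $\sum_j\sqrt{t_j}$ subject to $\sum_jjt_j\le\log T$ gives $(\log T\sum_j1/j)^{1/2}$.
There are about $\log n$ scales, which explains the factor $\log\log n$.
The same sum appears as the radius of the buffer in the upper bound.

\section{Preliminaries}\label{sec:prelim}

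\subsection{Conventions}

A \emph{rule} is a deterministic online algorithm.
We write $V$ for a fresh arrival, $A$ for its support, and $\ell=\log n$.
Outside Section~\ref{sec:dense}, $s\ge2$ is fixed, and implicit constants and the phrase ``for large $n$'' may depend on $s$.
Terms $o(1)$ refer to $n\to\infty$ and are uniform in all other parameters.
For $j\in[n]$ and $I\subseteq[n]$,
\begin{equation}\label{eq:pair}
\P\{j\in A,\ (A\setminus\{j\})\cap I\ne\emptyset\}\le s^2|I|/n^2.
\end{equation}

\subsection{Scales}

The function $g$ is continuous and nondecreasing, $g(1)=1$, and $g(aJ)\le\sqrt a\,g(J)$ for $a\ge1$.
For $\xi\ge1$ put
\[
N_j=\min\{n,\xi^{2^{j-1}}\}\quad(1\le j<s),\qquad\theta_j=N_j\cdots N_{s-1}\quad(1\le j\le s),\qquad H=\theta_1,
\]
so that $\theta_1\ge\cdots\ge\theta_s=1$.
For each $J\ge1$ there is a unique $\xi$ with $\xi H^2=J$.
We call the resulting numbers the \emph{scales of $J$}.

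\begin{lemma}[Scales]\label{lem:scales}
The scales of $J$ satisfy $H=g(J)$ and $N_j=\min\{n,\xi H/\theta_j\}$.
If $J\le n^{2s-1}$, then $\xi\le\min\{n,H\}$. If $J\ge n^{2s-1}$, then all $N_j$ equal $n$.
\end{lemma}

\begin{proof}
Bounding the first $r-1$ factors of $H$ by powers of $\xi$ and the others by $n$ gives $H\le n^{s-r}\xi^{2^{r-1}-1}$, with equality for some $r$.
Substituting $\xi=J/H^2$ gives $H=g(J)$.
Next, $\xi H/\theta_j=\xi N_1\cdots N_{j-1}$.
This equals $\xi^{2^{j-1}}$ unless one of $N_1,\ldots,N_{j-1}$ equals $n$; in that case it is at least $n$, and $N_j=n$.
The last two claims hold because $\xi=n$ corresponds to $J=n^{2s-1}$.
\end{proof}

\subsection{Anti-concentration}

Put $f(t)=1-e^{-|t|}$. This function is subadditive and increasing in $|t|$, and $\frac12\min\{1,|t|\}\le f(t)\le|t|$.
The following is a crude form, sufficient for fixed $s$, of the sampling estimates in \cite{AT26b,Wen26}.

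\begin{lemma}[Anti-concentration]\label{lem:ac}
If $n>s$, then in both models, for every $w\in\R^n$,
\[
\E f(\inp wV)\ge\frac1{4sn}\sum_i\min\{1,|w_i|\}.
\]
\end{lemma}

\begin{proof}
Draw $s+1$ distinct coordinates in random order, with random signs in the signed model, and let $X_1,\ldots,X_{s+1}$ be the corresponding signed entries of $w$.
The sum of any $s$ of them has the law of $Z=\inp wV$.
Each $X_1-X_j$ is a difference of two such sums, and $sX_1=\sum_{j\le s}X_j+\sum_{j=2}^s(X_1-X_j)$.
Hence $\E f(X_1)\le\E f(sX_1)\le(2s-1)\E f(Z)$.
\end{proof}

\subsection{The baseline lower bound}

\begin{known}[{\cite[Proposition~2.5]{AT26b}, \cite[Section~3.3]{Wen26}}]\label{thm:baseline}
There is an absolute constant $c>0$ such that $\norm{S_T}_\infty\ge c(\sqrt s+\log\log n)$ with probability $1-o(1)$, uniformly over $T\ge n$ and online algorithms.
This holds in the binary model for $2\le s\le n/2$ and in the signed model for $2\le s\le n$.
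\end{known}

\section{Lower bounds at every horizon}\label{sec:lower}

We use the following forcing strategy, with its time bound slightly weakened.

\begin{known}[{Radix construction, \cite[Sections~4.1 and~4.2]{Wen26}}]\label{thm:radix}
Let $k,R,q_1,\ldots,q_k$ be positive integers, let $P_i=q_1\cdots q_i$ and $m=2+\sum_i(q_i-1)$, and suppose that $P_k\ge4R$.
Consider an adaptive adversary who requests vectors in $\{-1,0,1\}^m$ with at most $k+1$ nonzero entries.
From every state in $\{-R,\ldots,R\}^m$, it can force the state out of this cube within $4R(P_k+\sum_iP_iq_i)+1$ requests.
\end{known}

\begin{lemma}[Forcing at every scale]\label{lem:forcing}
Let $n\ge2s+8$ and $J\ge1$. There is $m\le(n-s)/2$ with the following property.
From every state in $\Z^m$, an adversary with requests in $\{-1,0,1\}^m$ that have at most $s$ nonzero entries can reach a state of $\ell_\infty$-norm at least $(4s)^{-s}g(J)/4$ within $(s+1)J$ requests.
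\end{lemma}

\begin{proof}
Use the scales of $J$, and put $k=s-1$ and $q_i=\lceil N_{s-i}/(4s)\rceil\le N_{s-i}$.
Then $m\le2+n/4\le(n-s)/2$ and $(4s)^{-s}H\le P_k\le H$.
By Lemma~\ref{lem:scales}, $P_iq_i\le\theta_{s-i}N_{s-i}\le\xi H$.
If $P_k\ge4$, apply Theorem~\ref{thm:radix} with $R=\lfloor P_k/4\rfloor$.
It gives norm larger than $P_k/4$ within $s\xi H^2+1\le(s+1)J$ requests.
If $P_k<4$, any nonzero state suffices, and one request produces such a state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}(a)]
We follow the block argument of \cite[Section~4.3]{Wen26}.
Put $U=\log T/\log n$ and $J=U/(4s(s+1))$.
By Theorem~\ref{thm:baseline}, it suffices to show that $D_T\gtrsim g(U)$ with probability $1-o(1)$.
This is trivial if $J<1$.

Otherwise apply Lemma~\ref{lem:forcing} to the differences $Y_i=S(2i-1)-S(2i)$, $i\le m$, of coordinates of the state $S$.
Given a request $v$, consider the binary vector with a one at $2i-1$ if $v_i=1$ and at $2i$ if $v_i=-1$, padded to $s$ ones by fixed coordinates beyond $2m$.
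It moves $Y$ by $\pm v$, and in both models it arrives with probability at least $n^{-2s}$, given the past.
Therefore a block of $\lfloor(s+1)J\rfloor\le\log T$ arrivals follows the strategy with conditional probability at least $n^{-2s(s+1)J}=T^{-1/2}$.
The probability that no block does so is at most $\exp(-\lfloor T/\log T\rfloor T^{-1/2})=o(1)$.
If some block does, then $D_T\gtrsim g(J)\gtrsim g(U)$.
\end{proof}

\section{Upper bounds against an adaptive adversary}\label{sec:adaptive}

Fix an integer $J\ge1$ and its scales.

\paragraph{The variables.}
Each coordinate $i$ has a \emph{rank} $\rho(i)\in\{0,\ldots,s-1\}$, which starts at $s-1$ and never increases.
Put $W_j=\{i:\rho(i)<j\}$ for $1\le j<s$, and $W_0=W_1$.
These sets are nested and grow with time.
Each coordinate also has a \emph{register} $y_i$ with weight $\omega_i=\theta_{\rho(i)}/H\le1$, and a \emph{bank} $b_i$; registers of rank zero are never used, and we give them weight zero.
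Each nonzero $u\in\Vc$ has a \emph{counter} $c_u$.
Registers, banks and counters start at zero.

\begin{definition}[Bundle rule]
Let $v\in\Vc$ arrive, and list its support as $i_1,\ldots,i_m$ in order of nondecreasing rank.
Let $k\in\{0,\ldots,m\}$ be maximal such that $i_h\in W_{h-1}$ for all $1\le h\le k$.
The \emph{bundle} $u$ is the restriction of $v$ to $\{i_1,\ldots,i_k\}$.
Choose a sign $x$ with
\begin{equation}\label{eq:greedy}
x\Big(c_u+\sum_{h>k}v(i_h)\,\omega_{i_h}y_{i_h}\Big)\le0.
\end{equation}
Add $x$ to $c_u$, and add $xv(i_h)$ to $y_{i_h}$ for $h>k$; if $k=0$, omit $c_u$ in both places.
Then \emph{promote} every $i$ with $|y_i|\ge H$: add $y_i$ to $b_i$, set $y_i=0$, and decrease $\rho(i)$ by one.
\end{definition}

If $k<m$, then $i_{k+1}\notin W_k$, so
\begin{equation}\label{eq:rank}
\rho(i_h)\ge\max\{k,1\}\qquad(h>k).
\end{equation}
In particular, registers of rank zero are indeed never updated.
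After every step, $|y_i|<H$ for all $i$, and
\begin{equation}\label{eq:decomposition}
S=b+y+\sum_uc_uu.
\end{equation}

\begin{proposition}[Guarantee of the bundle rule]\label{prop:bundle}
On every sequence in $\Vc$, the bundle rule satisfies $D_J\le3(2s)^sg(J)$.
For $J=n^{2s-1}$, this bound holds at all times.
\end{proposition}

\begin{proof}
\emph{Few promotions.}
Consider the energy $\sum_uc_u^2+\sum_i\omega_iy_i^2$.
By \eqref{eq:greedy}, an update raises it by at most $s$.
A coordinate enters $W_j$ by a promotion from rank $j$, which lowers the energy by at least $\theta_jH$.
The energy is nonnegative, so up to time $J$ we have $|W_j|\le sJ/(\theta_jH)=s\xi H/\theta_j$.
Since also $|W_j|\le n$, Lemma~\ref{lem:scales} gives
\begin{equation}\label{eq:few}
|W_j|\le sN_j.
\end{equation}

\emph{Small counters.}
Let the bundle $u$ have $k\ge1$ nonzero entries.
By \eqref{eq:rank}, the sum over $h>k$ in \eqref{eq:greedy} has absolute value at most $(s-k)\theta_k$.
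If $|c_u|$ exceeds this value, then $c_u$ moves towards zero.
Hence $|c_u|\le(s-k)\theta_k+1\le s\theta_k$ at all times.

\emph{Few bundles through a coordinate.}
Suppose that a bundle of size $k$ containing a given coordinate $i$ has been used.
Delete $i$ from its list $i_1,\ldots,i_k$.
The $h$-th remaining coordinate is $i_h\in W_{h-1}$ or $i_{h+1}\in W_h$, so it belongs to the current set $W_h$.
By \eqref{eq:few}, there are at most $2^ks^{k-1}N_1\cdots N_{k-1}$ such bundles.
Their total contribution to coordinate $i$ in \eqref{eq:decomposition} is at most
\[
(2s)^kN_1\cdots N_{k-1}\theta_k=(2s)^kH
\]
in absolute value.
Finally, $|b_i+y_i|\le s(H+1)\le2sH$, and summing over $k\le s$ proves the bound.
The horizon was used only for \eqref{eq:few}, which is trivial when all $N_j$ equal $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
The upper bound is Proposition~\ref{prop:bundle}.
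If $n\ge2s+8$ and $J\ge s+1$, the lower bound is Lemma~\ref{lem:forcing}, applied with $J/(s+1)$.
Otherwise $g(J)=O(1)$, and $\val_s(n,J)\ge1$.
\end{proof}

\section{Upper bounds for random inputs}\label{sec:random}

The aim of this section is the following bound at a single time. We put $g(\infty)=n^{s-1}$.

\begin{proposition}[A tail bound at every time]\label{prop:tail}
There is $C=C(s)$ such that, for all $n\ge\max\{3,s\}$ and $J\in[1,\infty]$, there is a rule $\mathcal A_J$ that satisfies, in both models and for every $t\ge0$,
\[
\P\{\norm{S_t}_\infty>C(\log\log n+g(J))\}\le n^{-J}.
\]
\end{proposition}

If $J\ge n^{2s-1}$ or $n$ is bounded, the bundle rule for $n^{2s-1}$ does this with failure probability zero.
After rounding $J$ up, we may thus assume that $n$ is large and that $J\le n^{2s-1}$ is an integer.
With the scales of $J$, put
\begin{equation}\label{eq:parameters}
R=\min\{J,3(2s)^sH\},\qquad\Lambda=J/R.
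\end{equation}
Then $H\le R$, so $1\le\Lambda\le\xi H$.
Since $D_J\le J$ trivially, the bundle rule guarantees $D_J\le R$.

\subsection{From a rule to a convex potential}

Convex hulls of sets of safe states are a classical tool for balancing games \cite{Bar79}.
Here we take the hull in space and time together.

\begin{lemma}[Convex potential]\label{lem:convex}
There is a convex function $\Psi:\R^n\to[0,\infty)$ with $\Psi(0)=0$ such that, with $K=1$ and for all $z,z'\in\R^n$ and $v\in\Vc$,
\begin{equation}\label{eq:Psi}
|\Psi(z)-\Psi(z')|\le\Lambda\norm{z-z'}_\infty,\qquad\Psi(z)\ge\Lambda\norm z_\infty-2J,\qquad\min_\pm\Psi(z\pm v)\le\Psi(z)+K.
\end{equation}
\end{lemma}

\begin{proof}
Restart the bundle rule after every $J$ arrivals, and let $\mathcal R$ be the set of all pairs $(S_t,t)$, $t\ge0$, that occur on some sequence in $\Vc$.
These pairs satisfy $\norm{S_t}_\infty\le R(1+t/J)$.
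Hence every $(z,t)$ in the convex set $\mathcal C=2\conv\mathcal R$ satisfies $\Lambda\norm z_\infty\le t+2J$.

Let $(z,t)=2\sum_k\lambda_k(z_k,t_k)\in\mathcal C$ and $v\in\Vc$.
For each $k$ there is a sign $x_k$ with $(z_k+x_kv,t_k+1)\in\mathcal R$.
One of the two signs, say $x$, has total weight at least $1/2$.
Moving weight exactly $1/2$ from points with $x_k=x$ to their successors shows that $(z+xv,t+1)\in\mathcal C$.
Therefore
\[
\Psi(z)=\inf\{t+\Lambda\norm{z-z'}_\infty:(z',t)\in\mathcal C\}
\]
has all the stated properties.
\end{proof}

\subsection{Buffers}

\begin{definition}[Buffer]
A \emph{buffer of radius $B$} is a differentiable convex function $\Gamma:\R^n\to[0,\infty)$ that vanishes at $0$, tends to infinity at infinity, and satisfies $\norm y_\infty\le B$ whenever $\norm{\nabla\Gamma(y)}_1\le\Lambda$.
We write $\Delta(y,v)=\min_\pm\Gamma(y\pm v)-\Gamma(y)$.
\end{definition}

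The next lemma holds for every input law, and we use it again in Section~\ref{sec:dense}.
Like the gauge estimates of \cite[Section~7]{Wen26}, it rests on a drift inequality that holds at all states.

\begin{lemma}[Combination]\label{lem:combination}
Let $\Lambda,\eta>0$, $J,K\ge0$ and $0<\gamma<1$.
Let $\Psi\ge0$ be convex, with $\Psi(0)=0$, and let it satisfy \eqref{eq:Psi} for all possible arrivals $v$.
Let $\Gamma$ be a buffer of radius $B$ such that
\begin{equation}\label{eq:drift}
\E\exp\big(\eta\min\{K,\Delta(y,V)\}\big)\le1-\gamma\qquad\text{whenever }\Lambda/2\le\norm{\nabla\Gamma(y)}_1\le\Lambda.
\end{equation}
Then there is a rule such that, for all $t\ge0$ and $u\ge0$,
\[
\P\Big\{\norm{S_t}_\infty>2B+\frac{4J+K+u}\Lambda\Big\}\le\frac{e^{-\eta u}}\gamma.
\]
\end{lemma}

\begin{proof}
Put $\Phi(z)=\min_y\{\Gamma(y)+\Psi(z-y)\}$.
The rule chooses $x_t$ to minimize $\Phi(S_{t-1}+x_tV_t)$, and $x_t=1$ at ties.

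Fix $z$ and a minimizer $y$.
Then $w=\nabla\Gamma(y)$ is a subgradient of $\Psi$ at $z-y$, so $\norm w_1\le\Lambda$.
It follows that $\norm y_\infty\le B$ and $\Gamma(y)\le\inp wy\le\Lambda B$.
With $M=\Lambda B+2J$, we obtain from \eqref{eq:Psi} that
\begin{equation}\label{eq:norm}
\Lambda\norm z_\infty\le\Phi(z)+M.
\end{equation}
If $\Phi(z)>M$, then $\Psi(z-y)>2J$, and so
\[
0<\Psi(z-y)\le\inp w{z-y}\le\norm w_1\frac{\Psi(z-y)+2J}\Lambda\le\frac{2\norm w_1}\Lambda\Psi(z-y).
\]
Thus $\norm w_1\ge\Lambda/2$ in this case.

An arrival $v$ can be added to either part of $z$, so $\min_\pm\Phi(z\pm v)-\Phi(z)\le\min\{K,\Delta(y,v)\}$.
Distinguishing the cases $\Phi(S_t)>M$ and $\Phi(S_t)\le M$ gives
\[
\E\big[e^{\eta\Phi(S_{t+1})}\bigm|S_t\big]\le(1-\gamma)e^{\eta\Phi(S_t)}+e^{\eta(M+K)}.
\]
By induction, $\E e^{\eta\Phi(S_t)}\le e^{\eta(M+K)}/\gamma$.
Markov's inequality and \eqref{eq:norm} complete the proof.
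\end{proof}

In the next two subsections we construct buffers that satisfy \eqref{eq:drift} with
\begin{equation}\label{eq:constants}
K=1,\qquad\eta=\ell/100,\qquad\gamma=n^{-2}.
\end{equation}
In both, $y$ is a point whose gradient $w=\nabla\Gamma(y)$ satisfies $\Lambda/2\le\norm w_1\le\Lambda$, and we write
\[
X=e^{\eta\min\{1,\Delta(y,V)\}}-1,\qquad a_i=\min\{1,\eta|w_i|\},\qquad\bar a=\frac1n\sum_ia_i.
\]
Since $\eta\norm w_1\ge1$, we have $\bar a\ge1/n$.
We have to show that $\E X\le-n^{-2}$.

\subsection{Small heights: a doubly exponential buffer}\label{sec:small}

\begin{lemma}[Buffer for small heights]\label{lem:small}
If $H\le n^{1/8}$, there is a buffer of radius $O(H+\log\log n)$ that satisfies \eqref{eq:drift} with the constants \eqref{eq:constants}.
\end{lemma}

\begin{proof}
\emph{The buffer.}
Here $\Lambda\le H^2\le n^{1/4}$. Put
\[
\e=\frac1{100s^2},\qquad\beta=\frac1{n\ell^3},\qquad\tau=\frac{\ell^2\Lambda}n,\qquad b=\frac1\e\log\Big(1+\frac\tau\beta\Big).
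\]
Let $G(t)=\e t$ for $0\le t\le b$, and $G(t)=\e b+e^{\e(t-b)}-1$ for $t\ge b$. Define
\[
p(t)=\beta(e^{G(t)}-1),\qquad\phi(t)=\int_0^{|t|}p,\qquad\Gamma(y)=\sum_i\phi(y_i).
\]
Then $|w_i|=p(|y_i|)$ and $p(b)=\tau$.
Call $i$ \emph{heavy} if $|w_i|>\tau$, and \emph{light} otherwise.
There are at most $n/\ell^2$ heavy coordinates.
For heavy $i$ put $r_i=|w_i|/\tau\le n$; then
\begin{equation}\label{eq:heavy}
e^{\e(|y_i|-b)}=1+\log\frac{\beta+|w_i|}{\beta+\tau}\le1+\log r_i\le1+\ell.
\end{equation}
This uses only $\norm w_1\le\Lambda$.
Hence the radius is at most $b+\e^{-1}\log(1+\ell)=O(\log\Lambda+\log\ell)$, which is $O(H+\log\log n)$.

\emph{Single coordinates.}
We need three estimates for a step of length one.
\begin{enumerate}[label=(\roman*)]
\item If $i$ is light, then $\phi(y_i\pm1)-\phi(y_i)\le\pm w_i+2\e(\beta+|w_i|)\le u_i:=2(\beta+|w_i|)$.
Indeed, $G'\le2\e$ on $[0,b+1]$, so $\phi''\le4\e(\beta+|w_i|)$ within distance one of $y_i$.
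\item If $i$ is heavy, then $\phi(y_i\pm1)-\phi(y_i)\le u_i:=4|w_i|\sqrt{r_i}$.
Indeed, \eqref{eq:heavy} gives $G(|y_i|+1)-G(|y_i|)\le\frac12(1+\log r_i)$, so $p(|y_i|+1)\le(\beta+|w_i|)\sqrt{er_i}$.
\item If $i$ is heavy, a step towards zero lowers $\phi(y_i)$ by at least $|w_i|/(2\ell)$.
Indeed, $|y_i|>b\ge1$, and $G'\le2\e\ell$ on $[0,|y_i|]$ by \eqref{eq:heavy}, so $p\ge|w_i|/2$ on $[|y_i|-1/\ell,|y_i|]$.
\end{enumerate}
Write $\bar a=\bar a_L+\bar a_H$ for the contributions of the light and the heavy coordinates.
For light $i$ we have $a_i=\eta|w_i|\le\eta\tau=o(1)$.
Let $E$ be the event that $A$ contains a heavy coordinate.

\emph{Supports without heavy coordinates.}
Let $Z=\sum_{i\text{ light}}w_iV(i)$.
On $E^c$, we use the sign $x$ with $xZ\le0$, and (i) gives
\[
X\le-f(\eta Z)+4\e\sum_{i\in A,\ i\text{ light}}(\eta\beta+a_i).
\]
Lemma~\ref{lem:ac} gives $\E f(\eta Z)\ge\bar a_L/(4s)$, and \eqref{eq:pair} gives $\E[f(\eta Z);E]\le s^2\bar a_L/\ell^2$.
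Therefore
\begin{equation}\label{eq:light}
\E[X;E^c]\le-\frac{\bar a_L}{5s}+\eta\beta.
\end{equation}

\emph{Supports with heavy coordinates.}
On $E$, let $i\in A$ maximize $|w_i|$, and use the sign that moves $y_i$ towards zero.
Put $\Sigma=\sum_{j\in A\setminus\{i\}}u_j$, so that $\Delta\le-|w_i|/(2\ell)+\Sigma$.
If $i$ is the only heavy coordinate in $A$, then $\Sigma\le1$ and $X\le-f(\eta w_i/(2\ell))+e^{\eta\Sigma}-1$.
Since $\Sigma\le s\max_{j\in A\setminus\{i\}}u_j$, we have in all cases
\begin{equation}\label{eq:pointwise}
X\le-\frac{a_i}{4\ell}\mathbf1\{i\text{ is the only heavy coordinate in }A\}+\sum_{j\in A\setminus\{i\}}h_j,\qquad h_j=e^{\eta\min\{1,su_j\}}-1.
\end{equation}
For light $j$, we have $h_j\le4s(\eta\beta+a_j)$.
For heavy $j$, we claim that $h_j\le8sr_ja_j$.
If $\eta su_j\le1$, then $h_j\le2\eta su_j=8s\sqrt{r_j}\,a_j$.
Otherwise $4s\eta\tau r_j^{3/2}>1$, so $\sqrt{r_j}\ge n^{1/5}\ge e^\eta$; moreover $a_j\ge1/(4s\sqrt{r_j})$.
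Then $h_j\le\sqrt{r_j}\le4sr_ja_j$, which proves the claim.

By \eqref{eq:pair}, a light $j$ appears in the sum in \eqref{eq:pointwise} with probability at most $s^2/(n\ell^2)$.
A heavy $j$ appears only together with another of the at most $\Lambda/|w_j|=n/(\ell^2r_j)$ coordinates whose gradient is at least as large in absolute value.
This has probability at most $s^2/(n\ell^2r_j)$.
A given heavy coordinate is the only heavy one in $A$ with probability at least $1/n$. Hence
\[
\E[X;E]\le-\frac{\bar a_H}{4\ell}+\frac{8s^3}{\ell^2}(\bar a+\eta\beta).
\]
We add \eqref{eq:light} and use $\eta\beta\le\bar a/\ell^2$.
For large $n$, this gives $\E X\le-\bar a/(8\ell)\le-n^{-2}$.
\end{proof}

\subsection{Large heights: a buffer with transfers}

\begin{lemma}[Buffer for large heights]\label{lem:large}
If $H>n^{1/8}$, there is a buffer of radius $O(H)$ that satisfies \eqref{eq:drift} with the constants \eqref{eq:constants}.
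\end{lemma}

\begin{proof}
\emph{The buffer.}
Here $\Lambda\le nH\le n^s$. Put
\[
\e=\frac\ell H,\qquad\beta=n^{-2},\qquad\zeta=n^{1/40},\qquad\phi(t)=\frac\beta\e(\cosh\e t-1).
\]
Partition $[n]$ into at most $2n/\zeta^4$ \emph{groups} of size at most $\lceil\zeta^4\rceil$.
For $i<j$ in the same group, introduce a \emph{transfer} $c_{ij}=-c_{ji}$, and define
\[
\Gamma(y)=\min\Big\{\sum_i\phi(u_i)+\sum_{i<j}(\cosh c_{ij}-1):\ y=u+\sum_{i<j}c_{ij}(e_i-e_j)\Big\}.
\]
This function is convex and tends to infinity at infinity.
Freezing the transfers at their optimal values for $y$ gives a smooth function that lies above $\Gamma$ and touches it at $y$.
Hence $\Gamma$ is differentiable, and at the optimum
\[
w_i=\phi'(u_i)=\beta\sinh\e u_i,\qquad\sinh c_{ij}=w_i-w_j.
\]
If $\norm w_1\le\Lambda$, then $|u_i|=O(\ell/\e)$ and $|c_{ij}|=O(\ell)$.
So the radius is $O(H+\zeta^4\ell)=O(H)$.

\emph{Curvature.}
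The \emph{cell} of $i$ consists of all $j$ in the group of $i$ with $\lfloor w_j\rfloor=\lfloor w_i\rfloor$; let $m_i$ be its size.
We claim that, for $|t|\le s$ and a constant $C_1=C_1(s)$,
\begin{equation}\label{eq:curvature}
\Gamma(y+te_i)\le\Gamma(y)+tw_i+\kappa_i,\qquad\kappa_i:=C_1\min\Big\{\e(\beta+|w_i|),\ \frac{1+\e|w_i|}{m_i}\Big\}.
\end{equation}
For the first bound, add $t$ to $u_i$, and note that $\phi''\le2\e(\beta+|w_i|)$ within distance $s$ of $u_i$.
For the second, add $t/m_i$ to $u_j$ for every $j$ in the cell, and add $t/m_i$ to $c_{ij}$ for every $j\ne i$ in the cell.
This changes $y$ by $te_i$, and the first-order change of the objective is $tw_i$.
Fewer than $2m_i$ variables move, each by at most $s/m_i$.
Within the cell, $|w_j-w_i|<1$ and $|c_{ij}|<1$, so all relevant second derivatives are $O(1+\e|w_i|)$.
This proves \eqref{eq:curvature}.

The point $y+xV$ is the average of the points $y+sxV(i)e_i$, $i\in A$. By convexity,
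\[
\Delta\le-|Z|+\kappa,\qquad Z=\inp wV,\quad\kappa=\sum_{i\in A}\kappa_i.
\]

\emph{A pointwise bound.}
Call $i$ \emph{stiff} if $\kappa_i>1/\zeta$.
Since $\e\le\ell n^{-1/8}$, a stiff coordinate satisfies $|w_i|\ge n^{1/20}$ and $\kappa_i=o(|w_i|)$.
Let $E$ be the event that $A$ contains a stiff coordinate and $|Z|<2\kappa$. Then
\begin{equation}\label{eq:stiff}
X\le-f(\eta Z/2)+2\eta\sum_{i\in A,\ i\text{ not stiff}}\kappa_i+e^\eta\mathbf1_E.
\end{equation}
Indeed, if no coordinate of $A$ is stiff, then $\eta\kappa\le1$ and $e^{\eta\kappa}\le1+2\eta\kappa$.
If $|Z|\ge2\kappa$, then $\Delta\le-|Z|/2$.
On $E$ we use $X\le e^\eta-1$.

For $i$ not stiff, $\eta\kappa_i\le\min\{\eta/\zeta,C_1\e\eta(\beta+|w_i|)\}\le o(1)(a_i+\eta\beta)$.
Since $\eta\beta\le\bar a$, the middle term of \eqref{eq:stiff} has expectation $o(\bar a)$.
The first term has expectation at most $-\bar a/(8s)$, by Lemma~\ref{lem:ac}.

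\emph{The exceptional event.}
On $E$, let $i\in A$ maximize $\kappa_i$.
Then $i$ is stiff, and $|Z|<2s\kappa_i\le|w_i|/2$.
So some other $j\in A$ has $|w_j|\ge|w_i|/(2s)\ge1$, and hence $a_j=1$.

Generate $A$ in random order.
At the cost of a factor $s$, we may assume that $i$ is drawn last.
The first $s-1$ coordinates include one with $a_j=1$ with probability at most $s\bar a$.
Condition on these coordinates and on the $s$ nonzero entries of $V$, in order.
We count the possible values of $i$.
At most $\e\Lambda/\zeta\le n\ell/\zeta$ coordinates satisfy $\e|w_i|>\zeta$.
Every other stiff $i$ satisfies $1/\zeta<\kappa_i\le2C_1\zeta/m_i$, so $m_i=O(\zeta^2)$ and $\kappa_i=O(\zeta)$.
For these $i$, the inequality $|Z|<2s\kappa_i$ confines $w_i$ to a fixed interval of length $O(\zeta)$.
This leaves $O(\zeta)$ cells in each group, and thus $O(\zeta^3\cdot n/\zeta^4)=O(n/\zeta)$ coordinates in all.

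Altogether $\P(E)=O(\bar a\ell/\zeta)$.
Since $e^\eta=n^{1/100}$, the last term of \eqref{eq:stiff} also has expectation $o(\bar a)$.
Hence $\E X\le-\bar a/(16s)\le-n^{-2}$ for large $n$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Apply Lemma~\ref{lem:combination} to the potential of Lemma~\ref{lem:convex} and the buffer of Lemma~\ref{lem:small} or~\ref{lem:large}, with $u=300J$.
The failure probability is at most $n^{2-3J}\le n^{-J}$.
By \eqref{eq:parameters}, the radius is at most $2B+305R=O(\log\log n+g(J))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}(b)]
We use restarts as in \cite[Section~8.2]{Wen26}.
For $j\ge0$ put $h_j=2^j(1+\log\log n)$ and $J_j=\sup\{J\ge1:g(J)\le h_j\}\in[1,\infty]$.
Let $C$ be the constant of Proposition~\ref{prop:tail}.
In epoch $j$, the algorithm runs $\mathcal A_{J_j}$ from the zero state.
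It passes to epoch $j+1$ as soon as the signed sum of the current epoch has norm larger than $2Ch_j$.

Given $T$ and $\delta$, put $J=\log(T/\delta)/\log n$, and let $j$ be the least index with $h_j\ge g(J)$.
Then $J_j\ge J$.
If epoch $j$ begins, it does so at a stopping time, so its arrivals are independent with law $\mu_s$.
By Proposition~\ref{prop:tail}, it ends within $T$ steps with probability at most $Tn^{-J}=\delta$.
Otherwise
\[
D_T\le\sum_{i\le j}(2Ch_i+1)=O(h_j)=O(\log\log n+g(J)).\qedhere
\]
\end{proof}

\section{Dense inputs}\label{sec:dense}

We now prove Theorem~\ref{thm:dense}.
The arrivals are uniform on $\{\pm1\}^n$, and constants may depend only on $c$.
Since $1\le D_T\le e^{cn}$, we may assume that $n$ is large.

\subsection{The upper bound}

Put $L=\max\{\log T,n/\log\log n\}$ and $\Lambda=\sqrt{L/\log\log n}$, so that $3\le\Lambda\le\sqrt n$.

\begin{lemma}[Buffer for dense inputs]\label{lem:densebuffer}
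There is a buffer of radius $O(\sqrt n+\Lambda\log\log n)$ such that $\E e^{\Delta(y,V)}\le1-1/n$ whenever $\Lambda/2\le\norm{\nabla\Gamma(y)}_1\le\Lambda$.
\end{lemma}

\begin{proof}
\emph{The buffer.}
Let $\e>0$ be a small absolute constant.
Put $\pi(t)=1+\log\min\{\Lambda t,\Lambda/t\}$ and
\[
\psi(t)=\e\cdot\begin{cases}
\Lambda n^{-3/2},&0\le t\le\Lambda/n,\\
\Lambda^{-1/2}t^{3/2},&\Lambda/n\le t\le1/\Lambda,\\
t\,\pi(t)/\Lambda,&1/\Lambda\le t\le\Lambda,\\
1,&t\ge\Lambda.
\end{cases}
\]
This function is positive and $2\e$-Lipschitz.
Let $\phi$ be the even solution of $\phi''=\psi(|\phi'|)$ with $\phi(0)=\phi'(0)=0$, and put $\Gamma(y)=\sum_i\phi(y_i)$.
Its radius is
\[
\int_0^\Lambda\frac{dt}{\psi(t)}\le\frac{3\sqrt n+2\Lambda\log(1+\log\Lambda)}\e.
\]
The function $\log\phi''$ is $2\e$-Lipschitz, so $\phi''$ changes by at most a factor two over a unit interval.
With $w=\nabla\Gamma(y)$ and $Z=\inp wV$, it follows that $\Delta\le-|Z|+\kappa$, where $\kappa=\sum_i\psi(|w_i|)$.

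\emph{Small gradients.}
Put $\sigma=\min\{1,\norm w_2\}\ge\Lambda/(2\sqrt n)\ge1/(2\log\log n)$.
Let $w'$ be the part of $w$ with $|w_i|<1/\Lambda$; then $\norm{w'}_2\le\sigma$.
By the Cauchy--Schwarz inequality, these coordinates contribute at most $\e\Lambda/\sqrt n+\e\norm{w'}_2\le3\e\sigma$ to $\kappa$. Thus
\[
\kappa\le\e(3\sigma+Q),\qquad Q=\sum_{|w_i|\ge1/\Lambda}\frac{|w_i|}\Lambda\pi(|w_i|)\le\norm w_2^2,
\]
where we used $\pi(t)\le\Lambda t$.
Let $Q_0\ge12$ be a large absolute constant, chosen before $\e$.

\emph{The case $Q\le Q_0$.}
Here $Q\le Q_0\sigma$.
The Paley--Zygmund inequality gives $\P\{|Z|\ge\norm w_2/2\}\ge3/16$, and so $\E e^{-|Z|}\le1-\sigma/32$.
For small $\e$, we obtain $\E e^\Delta\le e^{-\sigma/64}\le1-1/n$.

\emph{The case $Q>Q_0$.}
Divide the coordinates with $|w_i|\ge1/\Lambda$ into classes according to the integer $j=\lfloor\pi(|w_i|)\rfloor\ge1$ and to whether $|w_i|\le1$.
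Within a class, the values $|w_i|$ differ by at most a factor $e$.
The \emph{mass} of a class is the sum of $|w_i|/\Lambda$ over it, and the masses add up to at most one.
Classes with $j+1\le Q/2$ contribute at most $Q/2$ to $Q$.
Classes of mass below $j^{-3}$ contribute at most $2\sum_j(j+1)j^{-3}<6$.
Hence some class has $j>Q/2-1$ and mass at least $j^{-3}$.

Let $t$ be the least value $|w_i|$ in this class, which then has $N\ge\Lambda/(ej^3t)$ members.
By the Littlewood--Offord inequality of Erd\H os \cite{Erd45}, $Z$ lies in any interval of length $t$ with probability at most $N^{-1/2}$.
Since $\min\{\Lambda t,\Lambda/t\}\ge e^{j-1}$,
\[
\E e^{-|Z|}\le\frac{2(1+1/t)}{\sqrt N}\lesssim j^{3/2}\Big(\sqrt{\frac t\Lambda}+\frac1{\sqrt{\Lambda t}}\Big)\lesssim j^{3/2}e^{-j/2}.
\]
If $Q_0$ is large, this gives $\E e^{-|Z|}\le e^{-Q/8}$.
For small $\e$ we have $\kappa\le Q/16$, so $\E e^\Delta\le e^{-Q/16}\le1-1/n$.
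\end{proof}

Apply Lemma~\ref{lem:combination} with $\Psi=\Lambda\norm\cdot_\infty$, $J=0$, $K=\Lambda$, $\eta=1$, $\gamma=1/n$ and $u=3L$.
At each time, the norm of the state is $O(\sqrt{L\log\log n})$ except with probability $ne^{-3L}\le T^{-2}$.
A union bound and $D_T\le T$ prove the upper bound of Theorem~\ref{thm:dense}.

\subsection{The lower bound}

\begin{lemma}[One stage]\label{lem:stage}
Let $I$ be a set of $m$ coordinates, with $m$ even, and let $t\ge1$ be an integer with $\delta:=m/(400\sqrt t)\ge4$.
Suppose that the state has mean $\lambda$ on $I$.
For every online algorithm, the following has conditional probability at least $(C(1+t/m))^{-t}$, where $C$ is an absolute constant.
At a stopping time at most $t$ steps later, the state has mean at least $\lambda+\sqrt t/800$ on some subset of $I$ of size $m/2$.
\end{lemma}

\begin{proof}
\emph{The requirements.}
Let $z\in\R^I$ be the current state on $I$ minus $\lambda$ in each coordinate, and put $F(z)=\sum_i\sqrt{t+z_i^2}$.
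Then $m\sqrt t\le F(z)\le m\sqrt t+\norm z_1$.
We stop when $\norm z_1\ge m\sqrt t/100$.
Until then, we require the restriction $v$ of each arrival to $I$ to satisfy
\begin{equation}\label{eq:require}
\Big|\sum_iv_i\Big|\le\delta,\qquad|\inp{\nabla F(z)}v|\le\delta.
\end{equation}
Before we stop, at least $m/2$ coordinates have $|z_i|\le\sqrt t$.
Within distance one of each of them, the corresponding term of $F$ has second derivative at least $1/(12\sqrt t)$.
So for either sign, $F$ increases by at least $m/(48\sqrt t)-\delta\ge m/(100\sqrt t)$.
Hence we stop within $t$ steps, and at that time $|\sum_iz_i|\le t\delta=m\sqrt t/400$.

Let $z^+$ and $z^-$ be the total positive and negative masses of $z$.
The $m/2$ largest entries have sum at least $z^+/2$ if they are all positive, and at least $z^+-z^-/2$ otherwise.
In both cases the sum is at least $\frac14\norm z_1-\frac34|\sum_iz_i|\ge m\sqrt t/1600$, as required.

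\emph{Their probability.}
Order the entries of $a=\nabla F(z)\in[-1,1]^m$ increasingly.
Then $\inp av$ differs from $\sum_ka_{2k}(v_{2k-1}+v_{2k})$ by at most $2\le\delta/2$.
The planar vector $\sum_k(v_{2k-1}+v_{2k})(1,a_{2k})$ has the law of $Y-Y'$, where $Y$ and $Y'$ are independent copies of $\sum_kv_{2k}(1,a_{2k})$.
By Chebyshev's inequality, $Y\in[-\sqrt{2m},\sqrt{2m}]^2$ with probability at least $1/2$.
Divide this square into $O(1+m/\delta^2)=O(1+t/m)$ cells of side at most $\delta/2$.
By the Cauchy--Schwarz inequality, $Y$ and $Y'$ lie in the same cell with probability at least $1/(C(1+t/m))$.
So \eqref{eq:require} has at least this conditional probability at every step.
\end{proof}

Now put $L=\min\{\log T,n\}$.
If $L\le n/\log\log n$, the lower bound of Theorem~\ref{thm:dense} follows from Theorem~\ref{thm:baseline}.
Otherwise let $d=\lfloor\frac1{10}\log_2n\rfloor$, let $m_1$ be the largest power of two not exceeding $n$, and put
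\[
m_j=2^{1-j}m_1,\qquad t_j=\Big\lfloor\frac{\e L}{j^2\log d}\Big\rfloor\qquad(1\le j\le d),
\]
where $\e$ is a small absolute constant.
Then $m_j\ge n2^{-j}\ge n^{9/10}$ and $1\le t_j\le n$.
Apply Lemma~\ref{lem:stage} with $(m_j,t_j)$ for $j=1,\ldots,d$, each time to the set produced by the previous stage.
This takes at most $L$ steps.
Since $t_j/m_j\le2^j$, all stages succeed with conditional probability at least
\[
\exp\Big(-O\Big(\sum_jjt_j\Big)\Big)=e^{-O(\e L)}\ge T^{-1/2}.
\]
In that case the final mean exceeds the initial one by $\sum_j\sqrt{t_j}/800\gtrsim\sqrt{L\log d}$, and both means have absolute value at most $D_T$.
Among $\lfloor T/\log T\rfloor$ consecutive attempts, one succeeds with probability $1-o(1)$.
Hence $D_T\gtrsim\sqrt{L\log\log n}$ with probability $1-o(1)$, which completes the proof of Theorem~\ref{thm:dense}.\qed

\section{Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:expected}]
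The upper bound follows from Theorem~\ref{thm:prefix}(b) with $\delta=1/T$, because $D_T\le T$.
The lower bound follows from Theorem~\ref{thm:prefix}(a) for large $n$, and from $D_T\ge1$ and $g\le n^{s-1}$ for bounded $n$.
Finally, the scales of $J$ satisfy $H=\xi^{2^{s-1}-1}=J^{\alpha_s}$ as long as $\xi^{2^{s-2}}\le n$.
This is the range $J\le n^{4-2^{2-s}}$, which contains all $J\le n^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:terminal}]
The upper bound is Proposition~\ref{prop:tail} with $J=\log(1/\delta)/\log n$.
Conversely, suppose that $\P\{\norm{S_t}_\infty>r\}\le\delta$ for all $t$, and put $T=\lfloor1/(2\delta)\rfloor\ge\delta^{-1/2}\ge n$.
Then $\P\{D_T>r\}\le1/2$, and Theorem~\ref{thm:prefix}(a) gives the lower bound on $r$.
\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{Growing sparsity.}
In \cite[Section~9]{Wen26} it is asked whether the order is $\sqrt s+\log\log n+(\log T/\log(en/s))^{1/2}$ for all $3\le s\le n/2$ and $n\le T\le e^{cn}$.
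By Corollary~\ref{cor:expected}, this expression is too large for fixed $s$.
By Theorem~\ref{thm:dense}, its extension to $s=n$ is too small.

\begin{question}[Joint dependence]
What is the order of $\ondisc(\mu_s,T)$ when $s\to\infty$ and $s=o(n)$?
\end{question}

\paragraph{Oblivious inputs.}
For edges, the exponent $1/3$ of the adaptive game is also the exponent of $\log T$ against an oblivious adversary \cite{Lei26}.

\begin{question}[Oblivious adversaries]
For fixed $s\ge3$, can a randomized online algorithm achieve prefix discrepancy $O_s((\log T)^{\alpha_s})$, with high probability, on every fixed sequence in $\Vc$?
\end{question}

\paragraph{Running time.}
The potential of Lemma~\ref{lem:convex} is defined through all reachable states of the bundle rule.

\begin{question}[Efficient rules]
Can the bound of Theorem~\ref{thm:prefix}(b) be attained in time polynomial in $n$ per arrival?
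\end{question}

\end{document}
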